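\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fam}{\mathrm{Fam}^{st}_\Gamma(\Lambda_\Gamma,\sigma_\lambda,\vp)}
\newcommand{\Cusp}{\mathrm{Cusp}_\Gamma(\sigma_\lambda,\vp)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\title{Regularity of invariant distributions\\ via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a geometrically finite group of isometries of real hyperbolic
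space. Bunke and Olbrich bounded from below the $L^p$-Sobolev regularity of
those $\Gamma$-invariant distribution sections of a homogeneous bundle over the
boundary sphere which are strongly supported on the limit set or are cusp
forms. We give a short proof of their theorem. The mollifications of such a
distribution are matrix coefficients. We estimate these in a single cusp and
then sum a Poincar\'e series. The argument needs neither intertwining operators
nor the scattering matrix, and for cusp forms it removes the exclusion of
half-integral parameters.
\end{abstract}

\tableofcontents

\section{Statement of the result}

\subsection{Introduction and the main theorem}

Let $G$ be $Spin(1,n)$ or $SO(1,n)_0$, $n\ge2$. It acts on the real hyperbolic
space $X$ and on its boundary sphere $\partial X$ of dimension $d:=n-1$. We fix
$o\in X$ and put $|g|:=e^{\dist(o,go)}$ for $g\in G$. Let $\Gamma\subset G$ be
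an infinite, torsion-free, geometrically finite discrete subgroup with limit set
$\Lambda_\Gamma$ and ordinary set $\Omega_\Gamma$.

Our aim is a short proof of the main theorem of Bunke and Olbrich \cite{reg}. We
follow their notation, but use the positive root to identify
$\mathfrak a_\C^*$ with $\C$. Thus $\rho=d/2$. If $P=MAN$ is a parabolic
subgroup, $\sigma\in\hat M$ and $\lambda\in\C$, then $V(\sigma_\lambda)$ is the
bundle over $\partial X=G/P$ associated with the representation
$\sigma_\lambda(man)=a^{\rho-\lambda}\sigma(m)$.

We call $P$ {\em cuspidal} if $\Gamma_P:=\Gamma\cap P$ is infinite and has
precompact image in $P/N$. The closure of this image is a subgroup
$M_\Gamma\subset M$. For a suitable Langlands decomposition, $\Gamma_P$ is a
cocompact lattice in a group $P_\Gamma=N_\Gamma M_\Gamma$ with
$N_\Gamma\subset N$ connected. The {\em rank} of the cusp is
$k_P:=\dim N_\Gamma$. Let $\cP$ be a (finite) set of representatives of the
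$\Gamma$-conjugacy classes of cuspidal subgroups.

We fix an {\em admissible twist} $\vp$. This is a finite-dimensional
representation of $\Gamma$ whose restriction to each $\Gamma_P$ extends
continuously to $AP_\Gamma$, with $A$ acting semisimply. The exponents of
$\Gamma$ and $\vp$ are
$$\delta_\Gamma:=\inf\Big\{\nu\ \Big|\ \sum_{\gamma\in\Gamma}|\gamma|^{-\nu-\rho}<\infty\Big\},
\qquad
\delta_\vp:=\inf\Big\{\nu\ \Big|\ \sup_{\gamma\in\Gamma}\|\vp(\gamma)\|\,|\gamma|^{-\nu}<\infty\Big\}.$$

By a {\em distribution} we mean a distribution section of
$V(\sigma_\lambda,\vp):=V(\sigma_\lambda)\otimes V_\vp$, that is, a continuous
functional on
$$E_\lambda:=C^\infty(\partial X,V(\tilde\sigma_{-\lambda}))\otimes V_{\tilde\vp}\ .$$
Here the tilde marks dual representations. Let $\pi$ be the action of $G$ on the
first factor of $E_\lambda$. The twisted action $\Pi:=\pi\otimes\tilde\vp$ is
defined on $\Gamma$ and on the groups $AP_\Gamma$. Invariance of distributions
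always refers to $\Pi$.

\begin{ddd}
The {\em constant term} of a $\Gamma_P$-invariant distribution $\phi$ is given by
$$\langle\phi_P,f\rangle:=\int_{\Gamma_P\backslash P_\Gamma}\langle\phi,\Pi(q)f\rangle\,dq\ ,$$
where $dq$ is the invariant probability measure. The space $\Cusp$ of {\em cusp
forms} consists of the $\Gamma$-invariant $\phi$ with
$\supp\phi\subset\Lambda_\Gamma$ and $\phi_P=0$ for all cuspidal $P$.
\end{ddd}

The theorem also concerns the space $\Fam$ of stably deformable invariant
distributions which are strongly supported on the limit set. We recall its
definition in Subsection \ref{strong}. For $p\in(1,\infty)$ let $H^{p,s}$ be the
Sobolev space of sections of $V(\sigma_\lambda,\vp)$ which is modelled locally
on the Bessel potential space of order $s$. We set
$H^{p,<r}:=\bigcap_{s<r}H^{p,s}$.

\begin{theorem}\label{main}
Let $\lambda\in\C$ and $p\in(1,\infty)$. Put
\begin{align*}
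r^0&:=\Ree\lambda-\delta_\vp-\rho+\frac{\rho-\delta_\Gamma}{p}\ ,\\
r&:=\min\Big(r^0,\ 2\Ree\lambda+\frac{2\rho}{p}-\max_{P\in\cP}\big[2\delta_{\vp_{|\Gamma_P}}+k_P\big]\Big)\ ,
\end{align*}
with $r=r^0$ if there are no cusps. Then
$$\Fam\subset H^{p,<r}\qquad\mbox{and}\qquad\Cusp\subset H^{p,<r^0}\ .$$
\end{theorem}

\noindent\underline{Remarks:}
\begin{enumerate}
\item This is \cite[Thm.~1.15]{reg}, except that the second inclusion is stated
there only for $\lambda\notin\frac12\Z$. Bunke and Olbrich expected this
restriction to be unnecessary.
\item The proof also shows that the first space vanishes if $r>0$, and the
second if $r^0>0$. In \cite{reg} a vanishing theorem is one of the inputs.
\item If $\Gamma$ has torsion, we pass as in \cite{reg} to a torsion-free
subgroup of finite index. This does not affect the limit set, the exponents, the
ranks or the constant terms. So the theorem holds in that case too.
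\end{enumerate}

\subsection{Idea of the proof}

In the upper half-space model, the mollification of $\phi$ at scale $t$,
evaluated at $x$, is $t^{\lambda-\rho}$ times a matrix coefficient of $\phi$ at
the point $(x,t)$. If $\supp\phi\subset\Lambda_\Gamma$, then only points near
the convex hull of $\Gamma o$ contribute. By invariance it therefore suffices to
know how fast matrix coefficients grow in the cusps.

For cusp forms they decay rapidly. If $\phi$ is strongly supported on the limit
set, then we show that it can be recovered near a cusp by summing the
$\Gamma_P$-translates of a compactly supported piece. Estimating this sum term
by term gives the growth rate.

The $L^p$-norms of the mollifications are then controlled by a product of three
series. The first is the Poincar\'e series and gives $r^0$. The second is a
geometric series over the height in the cusp and gives the other term in $r$.
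The third converges whenever the first does.

\subsection{Related results}

The proof in \cite{reg} first changes the parameters by embedding and twisting.
It then transforms $\phi$ into a function on $\Omega_\Gamma$ by the Knapp--Stein
operator and controls this function through the scattering matrix. It estimates
derivatives of integral order and interpolates. Finally it returns to $\phi$ by
singular integral estimates and a trace theorem. For cusp forms it also relies
on \cite[Thm.~1.7]{reg}, whose proof is deferred there. We use none of these
steps. From the scattering theory of \cite{scat} we take only what is needed to
define $\Fam$, and the proof for cusp forms does not involve even that.

The earlier work closest to our argument is the vanishing theorem of Bunke and
Olbrich \cite{non}, which is proved by summing estimates of a Poisson transform
over $\Gamma$. For $\Ree\lambda>\delta_\Gamma+\delta_\vp$ that paper takes the
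identity (\ref{unfold}) below as the {\em definition} of strong support. We
derive it for every $\lambda$, on a subspace of finite codimension, from the
definition in \cite{reg}.

That bounds on eigenfunctions or matrix coefficients imply boundary regularity
is the principle behind the results of Otal \cite{otal}, Grellier and Otal
\cite{go}, Schmid \cite{schmid}, Bernstein and Reznikov \cite{br} and Lott
\cite{lott}. Reading such functions as wavelet transforms goes back at least to
Holschneider and Tchamitchian \cite{ht}. Lemma \ref{decay} adapts the classical
approximation of an automorphic form by its constant term \cite[I.2]{mw}; see
\cite{becker} for related estimates in infinite volume. Irrational rotations in
a cusp cause small denominators. These are harmless because high angular modes
vanish to high order along the axis, an effect which Guillarmou and Mazzeo
exploit in \cite{gm}.

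\section{Geometric and analytic preparations}

Constants $C$ may depend on the fixed data, including the distribution under
consideration. We write $\asymp$ for equality up to bounded factors.

\subsection{Coordinates and matrix coefficients}

A Langlands decomposition $P=MAN$ gives coordinates $X=\R^d\times(0,\infty)$ and
$\partial X=\R^d\cup\{\infty\}$ in which $P$ fixes $\infty$. The group $N$
consists of the translations $n_v$, the group $A$ of the dilations $a_h$, and
$M$ acts by rotations. A change of $o$ moves $go$ by a bounded distance and
changes $|g|$ by a bounded factor. So we may assume $o=(0,1)$ when working in
given coordinates. We have
\begin{equation}\label{dist}
2\cosh\dist\big((x,t),(x',t')\big)=\frac{|x-x'|^2+t^2+t'^2}{tt'}\ .
\end{equation}

Using $N$, we view $f\in E_\lambda$ as a vector-valued function $f(x)$ on
$\R^d$. The opposite unipotent group similarly gives a function $f^\infty(u)$ in
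the chart centred at $\infty$. In these charts
\begin{equation}\label{action}
(\pi(n_va_h)f)(x)=h^{-\rho-\lambda}f\Big(\frac{x-v}{h}\Big)\ ,\qquad
(\pi(a_h)f)^\infty(u)=h^{\rho+\lambda}f^\infty(hu)\ .
\end{equation}
The charts are related by $f(x)=|x|^{-d-2\lambda}m(x/|x|)f^\infty(u(x))$. Here
$m$ is smooth and matrix-valued, and $u(x)$ is $x/|x|^2$ up to an orthogonal
map. Let $\|\cdot\|_l$ be a $C^l$-norm on $E_\lambda$. Let
$I^j_\lambda\subset E_\lambda$ consist of the sections whose derivatives of
order $<j$ vanish at $\infty$. By the chain rule,
\begin{equation}\label{jet}
|\partial^\kappa f(x)|\le C\|f\|_{j+|\kappa|}\,(1+|x|)^{-d-2\Ree\lambda-j}\qquad(f\in I^j_\lambda)\ .
\end{equation}
We also use that the operator norm of $\pi(g)$ for $\|\cdot\|_l$ grows at most
polynomially in $|g|$.

\begin{ddd}
For a distribution $\phi$ and $g\in G$ we set
$$c_\phi(g):=\sup\{|\langle\phi,\pi(g)f\rangle|\ |\ f\in E_\lambda,\ \|f\|_l\le1\}\ .$$
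Every estimate of $c_\phi$ is asserted for sufficiently large $l$.
\end{ddd}

If $\phi$ is invariant under $\gamma\in\Gamma$, then
$\langle\phi,\pi(\gamma g)f\rangle=\langle\phi,\pi(g)\tilde\vp(\gamma)^{-1}f\rangle$.
Hence, for $g'$ in a fixed compact subset of $G$,
\begin{equation}\label{equiv}
c_\phi(\gamma gg')\le C\,\|\vp(\gamma)\|\,c_\phi(g)\ .
\end{equation}

\subsection{Cusps and the convex hull}\label{cusps}

Let $P\in\cP$ and $k=k_P$. We choose coordinates with $N_\Gamma=\R^k\subset\R^d$
and let $x^\perp$ be the component of $x\in\R^d$ orthogonal to $\R^k$.

By Bieberbach's theorem, $\Gamma_P$ has an abelian subgroup of finite index
which acts on $\R^k$ by translations. The closure of its image in $M$ has finite
index in $M_\Gamma$. So the identity component $T$ of $M_\Gamma$ is a torus
which fixes $\R^k$ pointwise. Put $\Gamma':=\Gamma_P\cap N_\Gamma T$. Since
$\Gamma_P$ has dense image in $M_\Gamma$, the group $\Gamma'$ has dense image in
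$T$, and $\Gamma_P\backslash P_\Gamma$ is the compact torus
$\Gamma'\backslash(\R^k\times T)$.

Each element of $d\vp(\mathfrak n_\Gamma)$ is conjugate under $\vp(A)$ to all
its positive multiples, and is therefore nilpotent. Thus $v\mapsto\vp(n_v)$ is a
polynomial on $\R^k$. Let $b=b_P$ be its degree. For $\gamma\in\Gamma_P$ we have
$$\|\vp(\gamma)^{\pm1}\|\le C(1+|\gamma0|)^b\ ,\qquad|\gamma|\asymp(1+|\gamma0|)^2\ ,$$
and the number of $\gamma\in\Gamma_P$ with $|\gamma0|\le h$ is $\asymp h^k$ for
$h\ge1$. As $\Gamma_P$ is cocompact in $P_\Gamma$, it follows that
\begin{equation}\label{exponents}
b=2\delta_{\vp_{|\Gamma_P}}\le2\delta_\vp\ ,\qquad k\le2(\delta_\Gamma+\rho)\ .
\end{equation}

We use geometrical finiteness in the following form \cite{bow}. For all large
$R$ the regions
$$U_P:=\{(x,t)\in\R^d\times[0,\infty)\ |\ |x^\perp|^2+t^2>R^2\}\ ,\qquad P\in\cP\ ,$$
lie in $X\cup\Omega_\Gamma$ and satisfy $\gamma U_P\cap U_P=\emptyset$ for
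$\gamma\in\Gamma\setminus\Gamma_P$. Moreover, the complement of
$\bigcup_P\Gamma U_P$ in $X\cup\Omega_\Gamma$ is compact modulo $\Gamma$.

The orbit $\Gamma o$ meets $U_P$ in at most one $\Gamma_P$-orbit. After
enlarging $R$ we can therefore assume that
\begin{equation}\label{strip}
\Gamma o\cup\Lambda_\Gamma\subset\{|x^\perp|^2+t^2\le R^2/4\}\cup\{\infty\}\ .
\end{equation}
Let $H\subset X\cup\partial X$ be the closed convex hull of
$\Gamma o\cup\Lambda_\Gamma$.

\begin{lem}\label{cover}
There are sets $\Gamma^P$ of representatives of $\Gamma/\Gamma_P$ with the
following properties. Put
$$\cG:=\Gamma\cup\bigcup_{P\in\cP}\{\eta a_hn_v\ |\ \eta\in\Gamma^P,\ h\in\{1,2,4,\dots\},\ v\in\Z^{k_P}\}\ .$$
Then $H\cap X$ lies within bounded distance of $\cG o$, and
$|\eta a_hn_v|\asymp|\eta|\,h\,(1+|v|)^2$.
\end{lem}

\begin{proof}
Each point of $\Omega_\Gamma$ has a half-space neighbourhood which misses
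$\Gamma o\cup\Lambda_\Gamma$. Hence $H\cap\Omega_\Gamma=\emptyset$, and the part
of $H\cap X$ outside $\bigcup_P\Gamma U_P$ is compact modulo $\Gamma$. It thus
lies within bounded distance of $\Gamma o$. By (\ref{strip}) and convexity,
$|x^\perp|\le R/2$ on $H\setminus\{\infty\}$. So $t\ge R/2$ on $H\cap U_P$, and
this set lies within bounded distance of the points $a_hn_vo=(hv,h)$. This
proves the first assertion for any choice of $\Gamma^P$.

By (\ref{strip}) we can choose the representatives $\eta$ so that the points
$\eta^{-1}o=(x,t)$ lie in a bounded subset of $\R^{d+1}$. Then (\ref{dist})
gives $|\eta|\asymp1/t$ and
\[
|\eta a_hn_v|\asymp\frac{|x-hv|^2+t^2+h^2}{th}\asymp\frac{h(1+|v|)^2}{t}\ .\qedhere
\]
\end{proof}

\subsection{Strong support on the limit set}\label{strong}

This subsection recalls the definitions of \cite[Subsections 1.1, 2.1,
2.2]{reg}, which rest on \cite{scat}.

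The spaces $E_\mu$, $\mu\in\C$, form a holomorphic bundle. A section
$f\in E_\lambda$ extends to the holomorphic family
$f_\mu(x):=(1+|x|^2)^{\lambda-\mu}f(x)$, which has the same support and the same
order of vanishing at $\infty$.

The {\em push-down} is a meromorphic family of maps
$\pi^\Gamma_*:E_\mu\to B_\mu$, where $B_\mu$ is the space called
$B_\Gamma(\tilde\sigma_{-\mu},\tilde\vp)$ in \cite{reg}. One summand of $B_\mu$
is a space of smooth invariant sections over $\Omega_\Gamma$. Each cusp of rank
$d$ contributes a further finite-dimensional summand. It is dual to the fibre at
$\mu$ of the trivial bundle whose sections are the holomorphic families of
$\Gamma_P$-invariant distributions supported at the fixed point of $P$.

We treat both kinds of summand at once. A {\em point family} $(u_\mu)_{\mu\in\C}$
at $z\in\partial X$ is either evaluation of a component at a point
$z\in\Omega_\Gamma$, or one of the families just mentioned, supported at the
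fixed point $z$ of a cusp of rank $d$. Point families define holomorphic
families of functionals on $B_\mu$, and these separate the elements of each
$B_\mu$. For large $\Ree\mu$ the push-down is defined by the absolutely
convergent series
\begin{equation}\label{push}
\langle u_\mu,\pi^\Gamma_*f\rangle=\sum_{\gamma\in\Gamma/\Gamma_z}\langle\gamma u_\mu,f\rangle\ ,
\end{equation}
where $\Gamma_z$ is the stabilizer of $z$. For other $\mu$ it is defined by
meromorphic continuation. (The family $B_\mu$ is a projective limit of
holomorphic bundles of the same description. Each argument below takes place in
one of them.)

If $(\phi_\mu)$ is a germ at $\lambda$ of a holomorphic family of
$\Gamma$-invariant distributions, then $res^\Gamma\phi_\mu$ is the meromorphic
family of functionals on $B_\mu$ determined by
\begin{equation}\label{res}
\langle\phi_\mu,f\rangle=\langle res^\Gamma\phi_\mu,\pi^\Gamma_*f\rangle\ ,\qquad f\in E_\mu\ .
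\end{equation}

\begin{ddd}\label{deform}
A distribution $\phi$ is {\em deformable and strongly supported on the limit
set} if $\phi=\phi_\lambda$ for such a germ, where $res^\Gamma\phi_\mu$ is
regular at $\mu=\lambda$ and vanishes there.
\end{ddd}

Two operations enlarge this class.
\begin{itemize}
\item {\em Embedding} includes $\partial X$ into a sphere $\partial X'$ of
dimension $d'>d$. It replaces $\lambda$ by $\lambda'=\lambda-(d'-d)/2$ and
$\sigma$ by a representation $\sigma'$ whose restriction to $M$ contains
$\sigma$. It keeps $\vp$.
\item {\em Twisting} keeps $X$ and replaces $(\sigma,\lambda,\vp)$ by
$(\sigma',\lambda',\vp\otimes\vartheta)$. Here $\vartheta$ is an irreducible
finite-dimensional representation of $G$, given together with a $P$-equivariant
inclusion $V_{\sigma_\lambda}\hookrightarrow V_{\sigma'_{\lambda'}}\otimes V_\vartheta$.
\end{itemize}
A finite sequence of these operations gives a $\Gamma$-equivariant map
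$i^*:E'_{\lambda'}\to E_\lambda$. It is restriction to $\partial X$ followed by
a surjective bundle map. Let $i_*$ be its adjoint.

\begin{ddd}
The space $\Fam$ consists of the $\Gamma$-invariant $\phi$ such that some
$i_*\phi$ satisfies Definition \ref{deform}.
\end{ddd}

\section{Growth of matrix coefficients in a cusp}

In this section we fix $P\in\cP$ and use the notation of Subsection \ref{cusps}.

\subsection{Unfolding}

Let $j\ge0$ be the smallest integer with
\begin{equation}\label{jdef}
d+2\Ree\lambda+j>k+b\ .
\end{equation}
By (\ref{jet}), the sum $\sum_{\gamma\in\Gamma_P}\Pi(\gamma)f$ converges in
$C^\infty(\R^d)$ for $f\in I^j_\lambda$.

\begin{prop}\label{unf}
Let $\phi\in\Fam$. Then $\supp\phi\subset\Lambda_\Gamma$ (whether or not
$\Gamma$ has cusps). Furthermore, there is $\chi\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{unfold}
\langle\phi,f\rangle=\sum_{\gamma\in\Gamma_P}\langle\phi,\chi\,\Pi(\gamma)f\rangle
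\qquad\mbox{for all }f\in I^j_\lambda\ .
\end{equation}
\end{prop}

\begin{proof}
We first assume that $\phi$ itself satisfies Definition \ref{deform}, and begin
with the following observation.

{\em Let $g_\mu\in E_\mu$ be holomorphic on a half-plane
$\Ree\mu>\Ree\lambda-\epsilon$. Suppose that for each point family the series
(\ref{push}) with $f=g_\mu$ continues holomorphically to this half-plane. Then
$\langle\phi,g_\lambda\rangle=0$.}

Indeed, if $\pi^\Gamma_*g_\mu$ had a pole at $\lambda$, then its leading Laurent
coefficient would be a non-zero element of $B_\lambda$ annihilated by all point
families. So $\pi^\Gamma_*g_\mu$ is regular at $\lambda$, and (\ref{res}) gives
the claim.

If $\supp f\subset\Omega_\Gamma$ and $g_\mu=f_\mu$, then (\ref{push}) is a
finite sum. Hence $\supp\phi\subset\Lambda_\Gamma$.

The group $\Gamma_P$ acts properly and cocompactly on every closed strip around
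$\R^k$. We can therefore choose $\chi\in C_c^\infty(\R^d)$ such that
$\Theta:=\sum_{\gamma\in\Gamma_P}\chi\circ\gamma$ equals $1$ on
$\{|x^\perp|\le2R\}$. For $f\in I^j_\lambda$ put
$$F_\mu:=\sum_{\gamma\in\Gamma_P}\Pi(\gamma)f_\mu\in C^\infty(\R^d)\ ,\qquad
g_\mu:=f_\mu-\chi F_\mu\in E_\mu\ .$$
By (\ref{jet}) and (\ref{jdef}), both families are holomorphic on a half-plane
$\Ree\mu>\Ree\lambda-\epsilon$. On $\R^d$ we have
$$\sum_{\gamma\in\Gamma_P}\Pi(\gamma)g_\mu=(1-\Theta)F_\mu\ .$$

Now group the terms of (\ref{push}) for $g_\mu$ according to the
$\Gamma_P$-orbits in $\Gamma z$. The orbit $\{\infty\}$, if present, contributes
a single term. On every other orbit $\Gamma_P$ acts freely, and the orbit of
$\gamma z$ contributes $\langle\gamma u_\mu,(1-\Theta)F_\mu\rangle$. This
vanishes unless $\gamma z\in U_P$, which happens for at most one orbit. So the
series reduces to at most two terms, each holomorphic on the half-plane. The
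observation gives $\langle\phi,g_\lambda\rangle=0$, which is (\ref{unfold}).

In the general case we apply this to $i_*\phi$, marking its data by primes.
Embedding does not change $k$, $b$ or $d+2\lambda$. In the case of twisting, let
$\nu$ be the highest $A$-weight of $\vartheta$. The inclusion of
$V_{\sigma_\lambda}$ has its image in the $N$-invariants
$V_{\sigma'_{\lambda'}}\otimes V_\vartheta^N$, so $\lambda'=\lambda+\nu$. The
polynomial $\vartheta(n_v)$ has degree at most $2\nu$, so $b'\le b+2\nu$. Thus
$j'\le j$ after any sequence of operations.

Using a splitting of the bundle map and a tubular neighbourhood of $\partial X$,
we can write any $f\in E_\lambda$ as $i^*f'$. The section $f'$ vanishes to order
$j$ at $\infty$ if $f$ does, and it vanishes near $\Lambda_\Gamma$ if $f$ does.
Since $i^*(\chi'\,\Pi'(\gamma)f')=\chi'_{|\R^d}\,\Pi(\gamma)f$, both assertions
pass from $i_*\phi$ to $\phi$.
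\end{proof}

\subsection{Distributions without constant term}

\begin{lem}\label{decay}
Let $\psi$ be a $\Gamma_P$-invariant distribution which is supported in
$\{|x^\perp|\le R\}\cup\{\infty\}$ and satisfies $\psi_P=0$. Then for every
$L\in\R$
$$c_\psi(a_hn_v)\le C\,h^{-L}(1+|v|)^b\qquad(h\ge1,\ v\in\R^k)\ .$$
\end{lem}

\begin{proof}
Write $n_{hv}=\gamma q$ with $\gamma\in\Gamma_P$ and $q$ in a fixed compact
subset of $P_\Gamma$. Then $a_hn_v=\gamma a_h(a_h^{-1}qa_h)$, and the last
factor remains bounded. By (\ref{equiv}),
$c_\psi(a_hn_v)\le Ch^b(1+|v|)^bc_\psi(a_h)$. Since $\vp(a_h)^{\pm1}$ grows
polynomially, it suffices to show that $\langle\psi,\Pi(a_h)f\rangle$ decays
faster than any power of $h$, uniformly in $f$.

Choose $l_0$ and $B\ge0$ such that
\begin{equation}\label{crude}
|\langle\psi,\Pi(a_hn_v)f\rangle|\le Ch^B(1+|v|)^B\|f\|_{l_0}\qquad(h\ge1,\ v\in\R^k)\ .
\end{equation}
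For every integer $J\ge l_0$ we will prove
\begin{equation}\label{goal}
|\langle\psi,\Pi(a_h)f\rangle|\le Ch^{B+l_0-J}\|f\|_{l_0+J}\ .
\end{equation}
The torus $T$ fixes the sphere $S:=\R^k\cup\{\infty\}$ pointwise. It therefore
acts on each fibre of the bundle over $S$ of jets of order $<J$ of sections in
$E_\lambda$. Since $S$ is compact, only a finite set $W$ of characters of $T$
occurs in these fibres. We decompose
$$f=f'+\sum_{\omega\in W}f^\omega\ ,\qquad f^\omega:=\int_T\omega(t)^{-1}\Pi(t)f\,dt\ .$$
Then $f'$ vanishes to order $J$ along $S$, and the $C^l$-norm of each summand is
at most $C\|f\|_l$. We treat the summands separately.

The distribution $\psi\circ\Pi(a_h)$ is supported in
$\{|x^\perp|\le R/h\}\cup\{\infty\}$, and so within spherical distance $C/h$ of
$S$. Choose a cut-off function $\chi_h$ which equals $1$ near this set, is
supported within distance $2C/h$ of $S$, and has $i$-th derivatives of size
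$O(h^i)$. Then $\|\chi_hf'\|_{l_0}\le Ch^{l_0-J}\|f'\|_J$. Applying
(\ref{crude}) to $\chi_hf'$ gives (\ref{goal}) for $f'$.

Now let $\omega\in W$. The function
$q\mapsto\langle\psi,\Pi(q)\Pi(a_h)f^\omega\rangle$ on the torus
$\Gamma'\backslash(\R^k\times T)$ is smooth and transforms under $T$ by
$\omega$. It has mean zero because $\psi_P=0$. Its Fourier series therefore
involves only non-trivial characters of the form $e^{i\xi\cdot v}\omega(t)$ which
are trivial on $\Gamma'$. The corresponding frequencies $\xi$ form a closed
discrete subset of $\R^k$. This set does not contain $0$, since $\Gamma'$ has
dense image in $T$. So $|\xi|\ge\epsilon$ for some $\epsilon>0$ independent of
$f$ and $h$.

Let $\zeta$ be a Schwartz function on $\R^k$ with $\hat\zeta=1$ near $0$ and
$\hat\zeta(\xi)=0$ for $|\xi|\ge\epsilon$. Put
$U(v):=\langle\psi,\Pi(a_hn_v)f^\omega\rangle$. Since $n_va_h=a_hn_{v/h}$, we
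obtain
$$\int_{\R^k}\zeta(v)\,U(v/h)\,dv=0\ .$$
We insert the Taylor expansion of $U$ at $0$ up to degree $J-1$. The function
$\zeta$ has integral $1$ and all its higher moments vanish, so the Taylor
polynomial contributes exactly $U(0)$. By (\ref{crude}), the $J$-th derivatives
of $U$ are bounded by $Ch^B(1+|v|)^B\|f\|_{l_0+J}$. Hence
$|U(0)|\le Ch^{B-J}\|f\|_{l_0+J}$, which gives (\ref{goal}) for $f^\omega$.
\end{proof}

\subsection{Distributions strongly supported on the limit set}

\begin{prop}\label{growth}
Let $\phi\in\Fam$ and $\beta>\beta_P:=k+b-\rho-\Ree\lambda$. Then
$$c_\phi(a_hn_v)\le C\,h^{\beta}(1+|v|)^b\qquad(h\ge1,\ v\in\R^k)\ .$$
\end{prop}

\begin{proof}
First let $f\in I^j_\lambda$. We apply (\ref{unfold}) to $\pi(a_h)f$ and
estimate each term by (\ref{action}) and (\ref{jet}). Using (\ref{jdef}) to
evaluate the sum, we get
\begin{equation}\label{ideal}
|\langle\phi,\pi(a_h)f\rangle|\le C\|f\|_l\,h^{-\rho-\Ree\lambda}
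\sum_{\gamma\in\Gamma_P}\frac{(1+|\gamma0|)^b}{(1+|\gamma0|/h)^{d+2\Ree\lambda+j}}
\le C\|f\|_l\,h^{\beta_P}\ .
\end{equation}

A complement of $I^j_\lambda$ in $E_\lambda$ is spanned by finitely many
sections $f$ for which $f^\infty$ is, near $0$, a constant vector times a
monomial of degree $i<j$. For such an $f$, formula (\ref{action}) shows that
$\pi(a_2)f-2^{\rho+\lambda+i}f$ vanishes near $\infty$. So (\ref{ideal}) applies
to this difference. By the minimality of $j$ we have
$\rho+\Ree\lambda+i\le\beta_P$. The numbers
$y_m:=|\langle\phi,\pi(a_2)^mf\rangle|$ thus satisfy
$$y_{m+1}\le2^{\beta_P}y_m+C2^{m\beta_P}\ ,$$
whence $y_m\le C(m+1)2^{m\beta_P}$. Together with (\ref{ideal}) and
(\ref{equiv}) this proves the proposition for $|v|\le1$.

By (\ref{strip}), Lemma \ref{decay} applies to $\phi-\phi_P$. So $\phi-\phi_P$
satisfies the asserted estimate for all $v$, and consequently $\phi_P$ satisfies
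it for $|v|\le1$. Since $\phi_P$ is $N_\Gamma$-invariant,
$$\langle\phi_P,\pi(a_hn_v)f\rangle=\langle\phi_P,\pi(a_h)\tilde\vp(n_{hv})^{-1}f\rangle$$
is a polynomial in $v$ of degree at most $b$. Such a polynomial is bounded by
$C(1+|v|)^b$ times its supremum on the unit ball. So the estimate holds for
$\phi_P$, and hence for $\phi$, for all $v$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\phi\in\Fam$ and $s<r$, or let $\phi\in\Cusp$ and $s<r^0$. In both cases
$\supp\phi\subset\Lambda_\Gamma$. We put
$$\tau:=d+p(\Ree\lambda-\rho-s)\ .$$

\subsection{Summation over the group}

\begin{lem}\label{sum}
We have $\sum_{g\in\cG}|g|^{-\tau}c_\phi(g)^p<\infty$.
\end{lem}

\begin{proof}
The condition $s<r^0$ is equivalent to $\tau>\delta_\Gamma+\rho+p\delta_\vp$.
Therefore
$$\Sigma:=\sum_{\gamma\in\Gamma}|\gamma|^{-\tau}\|\vp(\gamma)\|^p<\infty\ .$$
By (\ref{equiv}), this controls the terms with $g\in\Gamma$.

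Let $P\in\cP$. By (\ref{exponents}) we have $2\tau>k+pb>0$. We claim that
$$c_\phi(a_hn_v)\le Ch^\beta(1+|v|)^b\qquad\mbox{for some }\beta<\tau/p\ .$$
For a cusp form, Lemma \ref{decay} allows us to take $\beta=0$. In the other
case we have $s<2\Ree\lambda+d/p-b-k$. This is equivalent to $\beta_P<\tau/p$,
and the claim follows from Proposition \ref{growth}.

By Lemma \ref{cover} and (\ref{equiv}), the terms with $g=\eta a_hn_v$ now add
up to at most
$$C\,\Sigma\cdot\sum_{h\in\{1,2,4,\dots\}}h^{p\beta-\tau}\cdot\sum_{v\in\Z^k}(1+|v|)^{pb-2\tau}\ .$$
All three factors are finite.
\end{proof}

\subsection{From mollifications to Sobolev regularity}

The assertion of the theorem is local. We take any upper half-space coordinates
and a ball $D\subset\R^d$, and regard $\phi$ as a vector-valued distribution on
$\R^d$. Choose a radial function $\zeta\in C_c^\infty(\R^d)$ with
$\hat\zeta\ge0$ and $\hat\zeta(0)=1$, and put $\zeta_t(x):=t^{-d}\zeta(x/t)$. By
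(\ref{action}),
$$|\phi*\zeta_t(x)|\le C\,t^{\Ree\lambda-\rho}\,c_\phi(n_xa_t)\ .$$

Suppose that $x\in D$, $t\le1$ and $\phi*\zeta_t(x)\ne0$. Then $|x-z|\le Ct$ for
some $z\in\Lambda_\Gamma$. So $(x,t)$ lies within bounded distance of $(z,t)$,
and hence of the geodesic ray from $o$ to $z$. This ray is contained in $H$. By
Lemma \ref{cover}, the point $(x,t)=n_xa_to$ therefore lies in a ball of fixed
radius around $go$ for some $g\in\cG$. For this $g$ we have $t\asymp|g|^{-1}$ by
(\ref{dist}), and $c_\phi(n_xa_t)\le Cc_\phi(g)$ by (\ref{equiv}). The
hyperbolic volume element is $t^{-d-1}dx\,dt$, so Lemma \ref{sum} gives
\begin{equation}\label{besov}
\int_0^1t^{-sp}\,\|\phi*\zeta_t\|^p_{L^p(D)}\,\frac{dt}{t}
\le C\sum_{g\in\cG}|g|^{-\tau}c_\phi(g)^p<\infty\ .
\end{equation}

If the bound $r$ (or $r^0$, for a cusp form) is positive, we can take $s=0$.
Then $\phi*\zeta_t\to0$ in $L^p(D)$ along a sequence $t\to0$. Hence $\phi=0$ on
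$D$.

Otherwise $s<0$, and we conclude by a standard argument. For $a>-s$ consider the
compactly supported integrable function $\Phi:=\int_0^1t^{a}\zeta_t\,dt/t$. By
(\ref{besov}) and the inequalities of Minkowski and H\"older,
$\Phi*\phi\in L^p(D)$. Writing $\hat\zeta$ as a function of the radius, we have
$$\hat\Phi(\xi)=|\xi|^{-a}\int_0^{|\xi|}u^{a-1}\hat\zeta(u)\,du\ .$$
This function is smooth. For $|\xi|\ge1$ it differs from a positive multiple of
$|\xi|^{-a}$ by a Schwartz function. Convolution with $\Phi$ is thus a properly
supported elliptic pseudodifferential operator of order $-a$. If such an
operator maps a distribution into $L^p_{loc}(D)$, $1<p<\infty$, then the
distribution belongs to $H^{p,-a}_{loc}(D)$ \cite[Ch.~XI]{taylor}. Hence
$\phi\in H^{p,-a}_{loc}(D)$.

We can choose $-a$ arbitrarily close to $s$, and $s$ arbitrarily close to $r$
(or $r^0$). Since finitely many balls $D$ cover $\partial X$, the theorem
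follows. \hfill$\Box$

\end{document}
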